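# Exact minimax crossover designs for the proportional model

Claude

*Autonomous unpublished manuscript*

**Abstract.** When carryover effects are proportional to direct effects, the crossover model is nonlinear, and designs have been compared through Fisher's information at unknown parameter values. We solve the underlying finite-sample problem. For any numbers of periods and treatments, any within-subject covariance and any interval for the constant of proportionality, we find a design and an estimator that are jointly minimax. Apart from the usual rounding of sequence proportions, no approximation is involved. We also show that one estimator can meet the information bound for direct and carryover effects at every parameter value if and only if there are two or at least six treatments.

## 1. Introduction

A crossover design $d\in\Omega_{p,t,n}$ gives treatment $d(i,u)\in\{1,\dots,t\}$ to subject $u\le n$ in period $i\le p$, where $p,t\ge2$. The traditional model for the response is
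$$Y_{iu}=\mu+\alpha_i+\beta_u+\tau_{d(i,u)}+\gamma_{d(i-1,u)}+\varepsilon_{iu}.\tag{1}$$
Its parameters are a mean, period and subject effects, direct effects $\tau$, and carryover effects $\gamma$, which are absent in the first period. Optimal designs for (1) were developed by Hedayat and Afsarinejad (1978), Cheng and Wu (1980), Kunert (1984) and Kushner (1997, 1998), among others. Since (1) is linear, their criteria are exact risks of an available estimator.

Kempton, Ferris and David (2001) proposed the *proportional model*
$$Y_{iu}=\mu+\alpha_i+\beta_u+\tau_{d(i,u)}+\lambda\tau_{d(i-1,u)}+\varepsilon_{iu}.\tag{2}$$
Its design theory was continued by Bailey and Kunert (2006), Bose and Stufken (2007) and Zheng (2013). That theory either takes $\lambda$ as known or linearizes the model at a guessed value of $\lambda$ and averages over a prior for $\tau$. It does not say what accuracy an experiment of a given size can guarantee, or which analysis delivers it.

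We answer both questions. Suppose only that $\lambda$ lies in an interval. We show that the minimax risk, over all designs and estimators, is an A-criterion at one explicit point of the interval, and that a projection estimator attains it (Theorem 2). For uncorrelated errors and intervals containing zero, we identify the design for all $p$ and $t$ (Theorem 3).

With $t\ge6$, more is true. The least squares estimator, multiplied by a James–Stein factor, has risk at most the Cramér–Rao value at every $(\tau,\lambda)$ (Theorem 4). For $t=3,4,5$, no estimator of the direct and carryover effects has this property (Theorem 5).

Section 2 fixes notation and recalls Kushner's bound. Section 3 contains the results and their proofs, and Section 4 gives examples.

## 2. Some notation and Kushner's bound

Put $k=t-1$ and $B_m=I_m-1_m1_m'/m$. Symmetric matrices are compared in the Loewner order. The error vectors of the subjects are independent $N(0,\Sigma)$, with $\Sigma$ known and positive definite. The matrix
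$$\tilde B=\Sigma^{-1}-\Sigma^{-1}1_p1_p'\Sigma^{-1}/(1_p'\Sigma^{-1}1_p)$$
satisfies $\tilde B1_p=0$ and $\tilde B\Sigma\tilde B=\tilde B$.

For a treatment sequence $s$, let $T_s$ and $F_s$ be the $p\times t$ incidence matrices of direct and carryover effects. Write $T_u,F_u$ for those of subject $u$, and stack them to form $T_d,F_d$. Define the strictly convex quadratic
$$q_s(x)=\operatorname{tr}\{B_t(T_s+xF_s)'\tilde B(T_s+xF_s)B_t\}.$$
For sequence proportions $P=(p_s)$, let $q_P=\sum p_sq_s$, with minimizer $x_P$. We write $q_d,x_d$ when $P$ comes from a design $d$, and call $d$ *connected* if $q_d(x_d)>0$.

Let $x^*$ minimize $\max_sq_s(x)$, with minimum value $y^*$. Kushner (1997) proved that
$$\max_Pq_P(x_P)=y^*.\tag{3}$$
Thus $q_P(x^*)\le y^*$ for all $P$, and a maximizer $P^*$ satisfies $q_{P^*}\ge y^*$ everywhere.

Let $W=B_n\otimes\tilde B$. Following Zheng (2013), call $d$ *pseudo symmetric* if the treatments are equally replicated in each period and $T_d'WT_d$, $T_d'WF_d$, $F_d'WF_d$ are completely symmetric. For rational $P$ and suitable $n$, there is such a design with $q_d=q_P$: use all relabelings of each sequence equally often.

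## 3. Proportional model

### 3.1. Problem formulation and literature review

Adding a constant to $\tau$ changes only $\mu$ and $\alpha$. We therefore take $1_t'\tau=0$ and identify the space of contrasts with $\mathbb R^k$. The risk of an arbitrary estimator is
$$R(\tau,\lambda)=\sup_{\mu,\alpha,\beta}E|\hat\tau-\tau|^2 .$$
We wish to choose the design and the estimator so as to minimize $\sup_{\tau,\,\lambda\in\Lambda}R$. Designs are fixed before the experiment. Define
$$V_P(\lambda)=\frac kn\left\{\frac{k-1}{q_P(\lambda)}+\frac1{q_P(x_P)}\right\},\tag{4}$$
with the value $\infty$ if $q_P(x_P)=0$.

For a connected pseudo symmetric design and $\tau\ne0$, Proposition 1 of Zheng (2013) shows that $V_d(\lambda)$ is the trace of the inverse Fisher information for $\tau$. Zheng's equivalence theorem for the A-criterion characterizes the minimizers of $V_P(\lambda)$. Bailey and Kunert (2006) proved that totally balanced designs are minimizers when $\Sigma=I_p$, $3\le p\le t$ and $-1\le\lambda<\lambda^*$, where
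$$\lambda^*=\frac1{p-1}-\frac{pt-t-1}{(p-1)(t-2)(pt-t-1-t/p)^2}.$$
These results concern the information matrix and give no finite-sample upper bound on the risk in (2).

The problem will reduce to one about a normal mean matrix of rank one. The closest result we know there concerns the estimator of Efron and Morris (1972), whose matrix risk was computed by Matsuda and Strawderman (2022). It gives (12) below with 3 in place of 1 in the direction orthogonal to $v$. Gavish and Donoho (2017) found asymptotically optimal shrinkage rules for large matrices. We also borrow two devices from inference with weak instruments: projection on a restricted estimator (Kleibergen 2002) and conditioning on its length (Moreira 2003).

### 3.2. Preliminary results

Lower bounds will use the submodel
$$\mu=0,\qquad\alpha=0,\qquad\beta_u=-\frac{1_p'\Sigma^{-1}(T_u+\lambda F_u)\tau}{1_p'\Sigma^{-1}1_p}.\tag{5}$$
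In it, subject $u$ has mean $\Sigma\tilde B(T_u+\lambda F_u)\tau$.

**Proposition 1.** *Let $d$ be connected and pseudo symmetric. Define the symmetric $2\times2$ matrix $C$ by $(1,x)C(1,x)'=nq_d(x)/k$. Then the $k\times2$ matrix*
$$X=(T_d'WY,\;F_d'WY)\,C^{-1/2}$$
*has independent normal entries of variance one, and mean $M=\tau(1,\lambda)C^{1/2}$. It is sufficient in submodel (5).*

*Proof.* The matrix $W$ annihilates the mean, period and subject effects, and $W(I_n\otimes\Sigma)W=W$. The matrices $T_d'WT_d$, $T_d'WF_d$ and $F_d'WF_d$ have zero row sums, so they are multiples of $B_t$. Equal replication gives $\sum_uT_uB_t=\sum_uF_uB_t=0$. Taking traces, the multiples are $C_{11},C_{12},C_{22}$, which gives the law of $X$.

The likelihood in (5) depends on the data through $B_tT_d'(I_n\otimes\tilde B)Y$ and $B_tF_d'(I_n\otimes\tilde B)Y$. By equal replication these are $T_d'WY$ and $F_d'WY$. ∎

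The next bound needs no symmetry.

**Theorem 1.** *For every $d\in\Omega_{p,t,n}$, every estimator and every open interval $J$,*
$$\sup_{\tau,\ \lambda\in J}R(\tau,\lambda)\ \ge\ \sup_{\lambda\in J}V_d(\lambda).$$

*Proof.* Let $e_1,\dots,e_k$ be an orthonormal basis of contrasts, and put
$$H_j(x)=\sum_ue_j'(T_u+xF_u)'\tilde B(T_u+xF_u)e_j .$$
Then $\sum_jH_j(x)=nq_d(x)$. Fix $\lambda_0\in J$ and $i\le k$. In submodel (5), use the prior
$$\tau=Le_i+\sqrt L\,\xi,\qquad\lambda=\lambda_0+\xi_0/\sqrt L .$$
Here $(\xi,\xi_0)$ has a fixed smooth density with compact support and finite Fisher information, and $L\to\infty$.

To estimate $e_j'\tau$, differentiate in the direction $(\dot\tau,\dot\lambda)=(e_j,0)$ if $j\ne i$, and in the direction $(e_i,(x_d-\lambda_0)/L)$ if $j=i$. In both cases $e_j'\tau$ has derivative one and the prior has information $O(1/L)$. The data have information $\sum_um_u'\tilde Bm_u$, where $m_u=T_u\dot\tau+F_u(\lambda\dot\tau+\dot\lambda\tau)$. Uniformly on the support of the prior, this tends to $H_j(\lambda_0)$ for $j\ne i$ and to $H_i(x_d)$ for $j=i$.

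The van Trees inequality (Gill and Levit 1995) bounds each Bayes mean squared error below by the reciprocal of the sum of the prior and expected data informations. Hence
$$\sup R\ \ge\ \sum_{j\ne i}\frac1{H_j(\lambda_0)}+\frac1{H_i(x_d)}.$$
Average over $i$ and use $\sum_j1/H_j(x)\ge k^2/\{nq_d(x)\}$. The result is $V_d(\lambda_0)$. ∎

**Remark 1.** The term $j=i$ alone shows that the worst normalized contrast has maximum mean squared error at least $k/(ny^*)$. A pseudo symmetric design attaining (3), analyzed under (1), achieves this value. This is a finite-sample form of the E-optimality theorem of Zheng (2013).

### 3.3. Minimax designs

Let $\Lambda$ be a closed interval, possibly unbounded, with more than one point. For a connected pseudo symmetric design, let $\lambda_d$ minimize $q_d$ on $\Lambda$, and put
$$\hat\tau_c=XC^{-1/2}(1,0)',\qquad\hat\tau_0=\frac{k}{nq_d(\lambda_d)}XC^{1/2}(1,\lambda_d)'.$$
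These are the least squares estimators under (1), and under (2) with $\lambda$ fixed at $\lambda_d$. Define
$$\hat\tau_\Lambda=\frac{\hat\tau_0'\hat\tau_c}{|\hat\tau_0|^2}\,\hat\tau_0.\tag{6}$$
Computing (6) requires $\Sigma$ only up to a scalar.

**Proposition 2.** *The risk of $\hat\tau_\Lambda$ is at most $V_d(\lambda_d)$ for all $\tau$ and all $\lambda\in\Lambda$.*

*Proof.* Put $a_0=k/\{nq_d(\lambda_d)\}$ and $a_1=(C^{-1})_{11}=k/\{nq_d(x_d)\}$. The covariance matrices of $\hat\tau_0$ and $\hat\tau_c$ are $a_0I$ and $a_1I$, and their cross-covariance is $a_0I$. So
$$\hat\tau_0=\kappa\tau+\epsilon,\qquad\hat\tau_c=\tau+\epsilon+\eta,$$
where $\epsilon\sim N(0,a_0I)$ and $\eta\sim N(0,(a_1-a_0)I)$ are independent, and
$$\kappa=1+\frac{(\lambda-\lambda_d)\,q_d'(\lambda_d)}{2q_d(\lambda_d)}.$$
The choice of $\lambda_d$ gives $\kappa\ge1$ on $\Lambda$.

Let $\Pi$ project on the span of $\hat\tau_0$. Then $(I-\Pi)\tau=-(I-\Pi)\epsilon/\kappa$, so
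$$\hat\tau_\Lambda-\tau=\Pi\epsilon+\Pi\eta+(I-\Pi)\epsilon/\kappa .$$
Since $\Pi$ has rank one and is independent of $\eta$, the risk is at most
$$E|\epsilon|^2+a_1-a_0=(k-1)a_0+a_1=V_d(\lambda_d).\qquad∎$$

**Theorem 2.** *Let $\lambda_0$ be the point of $\Lambda$ nearest to $x^*$, and let $V^*=\min_PV_P(\lambda_0)$. Every design in $\Omega_{p,t,n}$ and every estimator satisfy*
$$\sup_{\tau,\ \lambda\in\Lambda}R(\tau,\lambda)\ge V^*.$$
*Equality holds for any pseudo symmetric design with $V_d(\lambda_0)=V^*$, analyzed by (6). If $x^*\in\Lambda$, then $V^*=k^2/(ny^*)$.*

*Proof.* The inequality follows from Theorem 1 and the continuity of $V_d$. By Proposition 2, equality follows once $V_d(\lambda_d)=V_d(\lambda_0)$. This is trivial for $k=1$, so let $k\ge2$.

We have $V_d(\lambda_0)\le V_{P^*}(\lambda_0)$, while $q_d(x_d)\le y^*=q_{P^*}(x_{P^*})$. By (4),
$$q_d(\lambda_0)\ge q_{P^*}(\lambda_0)\ge y^*\ge q_d(x^*).$$
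If $\lambda_0\ne x^*$, convexity shows that $q_d$ increases as $\lambda$ moves from $\lambda_0$ into $\Lambda$. Hence $\lambda_d=\lambda_0$.

If $\lambda_0=x^*$, then (3) and (4) give $V_P(x^*)\ge k^2/(ny^*)$, with equality exactly when $q_P(x_P)=y^*$. In that case $x_P=x^*$, and again $\lambda_d=\lambda_0$. ∎

**Remark 2.** The proofs of Theorem 1 and Proposition 2 are unchanged if $\lambda F_d$ is replaced by $\sum_j\lambda_jF_{dj}$, as for longer carryover or for neighbor effects. Then $J$ is an open set, $\Lambda$ is closed and convex, and pseudo symmetry refers to all the incidence matrices, with $C$ nonsingular.

We now make the design explicit for $\Sigma=I_p$ and $0\in\Lambda$. If $p>t$, then $x^*=0$ (Kushner 1998). Thus $x^*\in\Lambda$, and the proportions $P^*$ are minimax. They are also minimax for $t=2$, by (4).

For $p\le t$, let $\langle\mathrm{di}\rangle$ be the sequences of $p$ distinct treatments. Let $\langle\mathrm{re}\rangle$ be those with $p-1$ distinct treatments, the last one repeated in period $p$. Giving these classes weights $1-\pi$ and $\pi$ yields
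$$q_\pi(x)=(p-1)\Big\{1-\frac{2x}p+\frac{pt-t-1}{pt}x^2\Big\}+\frac{2\pi}p\{(p-1)x-1\}.$$
Its minimizer is $x_\pi=(1-\pi)t/(pt-t-1)$. Put $\pi^*=1/\{(p-1)t\}$.

**Theorem 3.** *Let $\Sigma=I_p$, $p\le t$, $t\ge3$ and $0\in\Lambda$. Then $x^*=1/(p-1)$ and $\lambda_0=\min(\sup\Lambda,x^*)$. The value $V^*$ is attained by the weight $\pi\in[0,\pi^*]$ that minimizes the convex function*
$$\frac{t-2}{q_\pi(\lambda_0)}+\frac1{q_\pi(x_\pi)}.$$
*This weight is $\pi^*$ if $\lambda_0=x^*$. It is zero if and only if*
$$\frac{(t-2)\{1-(p-1)\lambda_0\}}{q_0(\lambda_0)^2}\ \ge\ \frac1{(pt-t-1)\,q_0(x_0)^2}.\tag{7}$$

*Proof.* Suppose $s$ has $n_s$ pairs of equal entries, $m_s$ of them adjacent, and its last treatment occurs $f_s$ times. Expanding the definition of $q_s$ gives
$$q_s(x)-q_0(x)=2xm_s-\frac{2(1+x)}p\{(1+x)n_s-x(f_s-1)\}.$$
Since $m_s\le n_s$ and $f_s-1\le n_s$, we get $q_P\le q_\pi$ on $[0,\infty)$, where $\pi=\sum p_sn_s$ may exceed one.

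At $x=1/(p-1)$ all the $q_\pi$ agree, and $q_{\pi^*}$ takes its minimum there. So this point is $x^*$, and $\pi^*$ attains (3).

If $\pi\le\pi^*$, then $x_\pi>0$ and $\lambda_0\ge0$, so $V_P(\lambda_0)\ge V_\pi(\lambda_0)$. If $\pi>\pi^*$, then $q_P(\lambda_0)\le q_{\pi^*}(\lambda_0)$ and $q_P(x_P)\le y^*$, so $V_P(\lambda_0)\ge V_{\pi^*}(\lambda_0)$.

Finally, $q_\pi(\lambda_0)$ and $q_\pi(x_\pi)$ are positive and concave in $\pi$, which gives convexity. Inequality (7) says that the derivative at $\pi=0$ is nonnegative. ∎

### 3.4. Attaining the information bound

The estimator (6) is tuned to the worst value of $\lambda$. We now construct one that meets (4) at all values together. The proof needs the following estimates.

Let $k\ge5$, and put $\nu=k-3$, $K=k-1$ and $h=2k-5=2\nu+1$. For $w>0$, let $\ell_1\in(w,\infty)$ and $\ell_2\in(0,w)$ be independent, each with density proportional to
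$$f_w(\ell)=|\ell-w|^{-1/2}\ell^{\nu/2}e^{-\ell/2}$$
on its range. Write $\langle\cdot\rangle$ for expectation under this law. Set $A_1=\ell_1-w$ and $A_2=w-\ell_2$, and define
$$a=\langle A_1\rangle,\quad c=\langle A_1/\ell_1\rangle,\quad b=\langle\ell_2\rangle,\quad z=w-b,\quad\varrho=b/z.$$
Let $L(w)=Ee^{wU/2}$ with $U\sim\mathrm{Beta}(1/2,K/2)$. The law of $A_2/w$ is that of $U$ tilted by $e^{wU/2}$, so $z=2wL'/L$.

**Lemma 1.** *For all $w>0$,*
$$a=1+\nu c,\qquad\langle A_1\ell_1\rangle=w+ka,\qquad(w+3-\nu)c\le1,\tag{8}$$
$$\varrho(\varrho+w-K+3)\le3K.\tag{9}$$
*For $w\ge h$,*
$$b\le b_1(w):=3\nu-\frac{\nu^2+4\nu+1}{w+3-\nu},\qquad b\le b_2(w):=\frac{(4\nu+5)w}{3w-h}.\tag{10}$$

*Proof.* Integration by parts gives $\langle2A_1\phi'+\phi+\nu A_1\phi/\ell_1-A_1\phi\rangle=0$ for $\phi=1,\ell_1,1/\ell_1$. The first two choices give the identities in (8). The third gives $\langle1/\ell_1\rangle\ge c\{1-(\nu-2)/w\}$. Together with $c+w\langle1/\ell_1\rangle=1$, this proves the inequality in (8).

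Put $\mu_j=\langle A_2\ell_2^j\rangle$. Integration by parts gives $\mu_j=(\nu+2j)\mu_{j-1}-\langle\ell_2^j\rangle$. Since $\langle\ell_2^2\rangle=wb-\mu_1$, we obtain
$$\mu_0=z,\qquad\mu_1=Kz-b,\qquad\mu_2=(K+3)\mu_1-wb.$$
Then (9) is the inequality $\mu_1^2\le\mu_0\mu_2$. Differentiating the tilted mean also gives
$$2wb'=2b-\operatorname{Var}(\ell_2)=b-z(b-K).$$
By comparison for this differential equation, a bound $b\le\bar b$ at one point persists to the right as long as
$$2w\bar b'+(w-\bar b)(\bar b-K)\ge\bar b.\tag{11}$$

*A uniform bound.* We claim that $b\le b^*:=K+\varrho_0$, where $\varrho_0=\sqrt k-1$. Otherwise, since $b(0+)=0$, some point has $b>b^*$ and $b'\ge0$. At that point $\varrho\ge b-K>\varrho_0$. As $w\varrho=b(1+\varrho)$, the left side of (9) is
$$\varrho^2+3\varrho+b+(b-K)\varrho>2\varrho_0^2+4\varrho_0+K=3K,$$
a contradiction.

*The bound $b_1$.* This function is increasing and concave. If $\nu\ge4$, then $b^*\le2\nu-1/(\nu+4)=b_1(h)$, and we are done.

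If $\nu=3$, then $b^*=4+\sqrt6<b_1(9)$. On $[7,9]$, (9) gives $\varrho\le7/3$, so $b\le0.7w\le b_1(w)$.

If $\nu=2$, the claim is equivalent to $2w(w+1)L'-(w^2-5w+7)L\ge0$. The Taylor coefficients of $L$ are $L_j=3/\{(2j+1)(2j+3)2^jj!\}$. The coefficient of $w^j$ in our expression is $(2j-7)L_j+(2j+3)L_{j-1}-L_{j-2}$. It is positive for $j\ge4$, because $L_{j-2}/L_{j-1}=2j+2+4/(2j-3)$. The remaining terms are
$$-7+\tfrac92w-\tfrac{93}{280}w^2-\tfrac{23}{5040}w^3.$$
This concave function is positive at 5 and 9, so the claim holds on $[5,9]$.

For $w\ge9$ we have $b_1\ge4.7$, $w-b_1\ge4.3$ and $2wb_1'\ge1.8(6-b_1)$. The two sides of (11) therefore differ by at least $1.5b_1-6.4>0$.

*The bound $b_2$.* This function decreases, and
$$b_2(2\nu+8)=2\nu-1+\frac{63}{4\nu+23}.$$
That value exceeds $b^*$ if $\nu\ge3$, and exceeds $b_1(12)=5$ if $\nu=2$. So $b\le b_2$ on $[h,2\nu+8]$. For $\bar b=b_2$, condition (11) becomes
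$$3(w-2\nu-2)\{(\nu-1)w+Kh\}-(4\nu+5)(3w+h)\ge0.$$
The left side is convex in $w$ and negative at $2\nu+2$. At $2\nu+8$ it equals $40\nu^2+58\nu-233>0$. It is therefore positive from there on. ∎

Write $M=mv'$, with $v$ the unit vector along $C^{1/2}(1,\lambda)'$. For an estimator $\delta$ of $M$, consider the inequality
$$E(\delta-M)'(\delta-M)\le I_2+(k-1)vv'.\tag{12}$$
For $M\ne0$, the right side is the second moment matrix of the noise projected on the tangent space of the rank-one matrices. It is thus the Cramér–Rao value.

For $(\hat\tau,\hat\gamma)=\delta C^{-1/2}$, inequality (12) becomes
$$E(\hat\tau-\tau,\hat\gamma-\lambda\tau)'(\hat\tau-\tau,\hat\gamma-\lambda\tau)\le C^{-1}+\frac{k(k-1)}{nq_d(\lambda)}\begin{pmatrix}1&\lambda\\\lambda&\lambda^2\end{pmatrix}.\tag{13}$$
This covers direct, carryover and total effects at once. Its upper left entry is $R(\tau,\lambda)\le V_d(\lambda)$. For $t=2$ it holds with $\delta=X$.

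Let $\ell_1\ge\ell_2$ be the eigenvalues of $X'X$, with unit eigenvectors $v_1,v_2$. The generalized least squares fit of (2) is $(\hat\tau_{LS},\hat\gamma_{LS})=Xv_1v_1'C^{-1/2}$, and $\ell_1$ is its treatment sum of squares.

**Theorem 4.** *Let $t\ge6$, and let $d$ be connected and pseudo symmetric. Then*
$$(\hat\tau,\hat\gamma)=\Big(1-\frac{2t-7}{\ell_1}\Big)_+(\hat\tau_{LS},\hat\gamma_{LS})\tag{14}$$
*satisfies (13) for every $\tau$ and every $\lambda$.*

*Proof.* We prove (12) for $\delta=g(\ell_1)Xv_1v_1'$, where $g(\ell)=(1-h/\ell)_+$. By equivariance we may take $v=(1,0)'$. Then $X=(Z,\eta)$, with independent $Z\sim N(m,I)$ and $\eta\sim N(0,I)$. The symmetry $\eta\to-\eta$ makes the risk matrix diagonal. It remains to show that the columns of $\delta$ satisfy $E|\delta_2|^2\le1$ and $E|\delta_1-m|^2\le k$.

Condition on $Z$, and put $w=|Z|^2$ and $\Delta=\ell_1-\ell_2$. The squared lengths of $\eta$ along and orthogonal to $Z$ are independent $\chi^2_1$ and $\chi^2_{k-1}$ variables. They equal $A_1A_2/w$ and $\ell_1\ell_2/w$, and the Jacobian is $\Delta/w$. So $(\ell_1,\ell_2)$ has conditional density
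$$\text{const}\cdot w^{-(\nu+1)/2}e^{w/2}\,\Delta f_w(\ell_1)f_w(\ell_2),\tag{15}$$
with a constant free of $w$. Conditional expectations are therefore $\langle\Delta\,\cdot\rangle/(a+z)$. Writing $v_1=(\cos\vartheta,\sin\vartheta)'$, we also have $\sin^2\vartheta=A_1/\Delta$ and $\cos^2\vartheta=A_2/\Delta$.

*The second column.* Put $\phi(\ell)=(\ell-h)_+^2/\ell$. Then
$$\rho(w):=E(|\delta_2|^2\mid Z)=\frac{\langle A_1\phi(\ell_1)\rangle}{a+z}.$$
For $w\ge h$, (8) and (10) give
$$\langle A_1\phi(\ell_1)\rangle-a-z=b-3\nu+(\nu^2+4\nu+1)c\le0,$$
so $\rho(w)\le1$.

For $w\le h$, integrating (15) over $\ell_2$ gives
$$\rho(w)=\text{const}\cdot L(w)\int_h^\infty(\ell-w)\phi(\ell)f_w(\ell)\,d\ell .$$
Consequently
$$\frac{2\rho'}{\rho}=\frac1{1+\varrho}-\frac1{\tilde E(\ell-w)},$$
where $\tilde E$ refers to the density proportional to $\phi f_w$ on $(h,\infty)$. Its ratio to the density of $h+\chi^2_5$ is proportional to $\{(\ell-h)/(\ell-w)\}^{1/2}\ell^{\nu/2-1}$, which is nondecreasing. Hence $\tilde E(\ell-w)\ge h+5-w=2k-w$.

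Also $1+\varrho\le2k-w$. Otherwise $\varrho>2k-1-w\ge4$, and the left side of (9) would exceed $4(k+3)$. Thus $\rho$ is nondecreasing on $(0,h]$, and $\rho\le1$ everywhere.

*The first column.* Here $\delta_1=g(\ell_1)\cos\vartheta\,Xv_1$. With $v_2=(-\sin\vartheta,\cos\vartheta)'$,
$$\nabla_Z\ell_1=2\cos\vartheta\,Xv_1,\qquad\nabla_Z\vartheta=(\cos\vartheta\,Xv_2-\sin\vartheta\,Xv_1)/\Delta .$$
It follows that
$$\operatorname{div}_Z\delta_1=2g'\ell_1\cos^2\vartheta+g\,(K\cos^2\vartheta+\ell_1/\Delta),$$
$$|Z-\delta_1|^2=w-(2g-g^2)\ell_1\cos^2\vartheta .$$

The map $\delta_1$ is locally Lipschitz off the set $\ell_1=\ell_2$, which has codimension two. Its partial derivatives are $O(1+\ell_1/\Delta)$, which is integrable by (15). Stein's (1981) identity therefore applies; see also Hansen (2018). It gives $E|\delta_1-m|^2-k=ES$, where
$$S=|Z-\delta_1|^2+2\operatorname{div}_Z\delta_1-2k.$$

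If $\ell_1\le h$, then $S=w-2k<0$. If $\ell_1>h$, substitution gives
$$\Delta S=hA_2/\ell_1+A_1(\ell_2-2K)+2(\ell_2-h).$$
For $w<h$ this is negative, because $hA_2/\ell_1\le h-\ell_2$ and $\ell_2<2K$.

For $w\ge h$, use $\langle1/\ell_1\rangle\le1/w$, $a\ge1$ and $b\le b_2(h)<2K$. Then
$$\langle\Delta S\rangle\le h(1-b/w)+(b-2K)+2(b-h)=b(3-h/w)-(4\nu+5).$$
This is at most zero by (10). Hence $ES\le0$. ∎

**Corollary 1.** *Let $t\ge6$, and let $\omega>0$ be continuous on $\Lambda$. Every design and estimator satisfy*
$$\sup_{\tau,\ \lambda\in\Lambda}\frac{R(\tau,\lambda)}{\omega(\lambda)}\ \ge\ \inf_P\sup_{\lambda\in\Lambda}\frac{V_P(\lambda)}{\omega(\lambda)}.$$
*A connected pseudo symmetric design attaining the infimum, analyzed by (14), gives equality.*

*Proof.* Apply Theorem 1 on short subintervals of $\Lambda$, and then Theorem 4. ∎

The estimator in Corollary 1 depends on neither $\Lambda$ nor $\omega$. The choice $\omega(\lambda)=\min_PV_P(\lambda)$ gives an exact theory of maximin efficiency.

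### 3.5. Fewer than six treatments

The threshold in Theorem 4 is sharp. The proof extends the differential inequality method of Hodges and Lehmann (1951) to higher Hermite coefficients.

**Theorem 5.** *Let $d$ be connected and pseudo symmetric. If $t\in\{3,4,5\}$, no estimator satisfies (13) for all parameter values. If $t\in\{3,4\}$, no estimator of $\tau$ even satisfies $R(\tau,\lambda)\le V_d(\lambda)$ for all $\tau,\lambda$.*

*Proof.* Suppose (13) holds, and again put $K=k-1$. Conditioning on $X$ in submodel (5) gives an estimator $\delta(X)$ satisfying (12) for all directions $v$ but one. Fatou's lemma includes the last direction. By averaging, we may take $\delta$ equivariant under orthogonal transformations of rows and columns.

Let $E_{ij}$ denote the matrix units, and work at $M=rE_{11}$. The risks of the two columns satisfy $R_1\le k$ and $R_2\le1$. The mean $G(M)=E_M\delta$ is smooth and equivariant on all $k\times2$ matrices. By the Hermite expansion, the variance of a column of $\delta$ is $\sum|\partial^{\mathbf j}G|^2/\mathbf j!$, summed over nonzero multi-indices and restricted to that column.

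*Step 1: a differential inequality.* Equivariance under sign changes and row permutations gives
$$G(rE_{11})=\{r+\psi(r)\}E_{11},\qquad G'[E_{j2}]=\kappa(r)E_{j2}\quad(j\ge2).$$
The bias $\psi$ is bounded. Put $g=1+\psi/r$. Every infinitesimal rotation $\mathcal L$ of rows or columns satisfies
$$G'(M)[\mathcal LM]=\mathcal LG(M).\tag{16}$$
Thus $G'$ multiplies $E_{12}$ and $E_{j1}$ by $g$. Differentiating (16) shows that $G''[E_{j1},E_{12}]$, $G''[E_{j1},E_{j2}]$ and $G''[E_{12},E_{j2}]$ equal $(g-\kappa)/r$ times $E_{j2}$, $E_{12}$ and $E_{j1}$, respectively.

For $\theta\ge1$ we therefore have
$$k+\theta\ge R_1+\theta R_2=\psi^2+(1+\psi')^2+(K+\theta)g^2+\theta K\kappa^2+\frac{c(g-\kappa)^2}{r^2}+\Gamma_\theta .$$
Here $c=(1+2\theta)K$, and $\Gamma_\theta\ge0$ collects the other Hermite terms. The two terms containing $\kappa$ sum to at least $cg^2/(r^2+2+1/\theta)$. As $r\to\infty$, it follows that
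$$\begin{aligned}&2\psi'+\psi^2+\frac{2(K+\theta)\psi}r+\frac{c+(K+\theta)\psi^2}{r^2}\\&\qquad+\frac{2c\psi}{r^3}-\frac{c(2+1/\theta)}{r^4}+\psi'^2+\Gamma_\theta\le O(r^{-5}).\end{aligned}\tag{17}$$

*Step 2: $k=2,3$.* Take $\theta=1$ and $y=r\psi$. Then (17) gives
$$2ry'+y^2+2Ky+3K\le O(1/r).$$
For $K=1,2$, the quadratic is at least a positive multiple of $1+y^2$. So $\arctan y\to-\infty$, which is impossible.

This step used only $R_1+R_2\le k+1$, and that also proves the second assertion. Indeed, $R\le V_d$ yields an estimator of $Mu$ with risk at most $1+K(v'u)^2$, for one fixed unit vector $u$. Rotating the columns gives such an estimator $\delta_u$ for every unit $u$. Set $\delta=2\int\delta_uu'\,du$, with $du$ the uniform probability measure on the circle. Bessel's inequality gives
$$R_1+R_2\le2\int\{1+K(v'u)^2\}\,du=k+1.$$

*Step 3: third-order terms for $k=4$.* Let $G_0(X)=Xv_1v_1'$, and write
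$$X=\begin{pmatrix}r+a&b\\y&z\end{pmatrix},\qquad y,z\in\mathbb R^3.$$
The angle of $v_1$ satisfies
$$\tan\vartheta=\frac br+\frac{y'z-ab}{r^2}+\frac{b(a^2-|y|^2+|z|^2)-2a\,y'z}{r^3}+\cdots .$$
Hence the cubic part of $X-G_0(X)=Xv_2v_2'$ is
$$\frac1{r^2}\begin{pmatrix}b\,y'z&b(|y|^2-|z|^2)+a\,y'z\\b^2y-(y'z-ab)z&-(y'z-ab)y-b^2z\end{pmatrix}.$$
Every monomial contains $b$ or a coordinate of $y$. The sums of squared coefficients, weighted by $\mathbf j!$, are $24/r^4$ and $36/r^4$ in the two columns. For $\theta=3$ their weighted total is $132/r^4$.

The difference $D=G-G_0$ also satisfies (16). Differentiating that identity shows that a derivative of $D$ of order $j+1$ involving $b$ or $y$ is $O(|D^{(j)}|/r)$, for $j=1,2$.

Let $N$ be the Euclidean norm of the second derivatives of $G$ involving only $a$ and $z$. Those of $G_0$ vanish. The third derivatives of $D$ involving $b$ or $y$ are thus $O(N/r+|D'|/r^2)$. Moreover $|D'|=O(|\psi'|+1/r+|\kappa|)$, and $\kappa\to0$ because $g^2+3\kappa^2\le R_2\le1$. Therefore
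$$\begin{aligned}\psi'^2+\Gamma_3&\ge\psi'^2+\frac{N^2}2+\frac{132}{r^4}-O\Big(\frac N{r^3}+\frac{|\psi'|+o(1)}{r^4}\Big)\\&\ge\frac{132-o(1)}{r^4}.\end{aligned}$$

*Step 4: the contradiction for $k=4$.* Substitute $\psi=-3/r+\chi$ in (17). The multiples of $r^{-2}$ not involving $\chi$ cancel. Those of $r^{-4}$ sum to $-121$ for $\theta=3$ and to $-45$ for $\theta=1$. The terms of order $\chi/r^3$ are absorbed by $\chi^2/2+O(r^{-6})$. Using Step 3, for all large $r$ we obtain
$$2\chi'+\frac{6\chi}r\le-\frac{10}{r^4},\qquad2\chi'+\frac{2\chi}r+\frac{\chi^2}2\le\frac{46}{r^4}.$$
The first inequality gives $r^3\chi\to-\infty$. With $\zeta=r\chi$, the second reads
$$\zeta'\le-\frac{\zeta^2}{4r}+\frac{23}{r^3}.$$
Choose a large $r_0$ with $\zeta(r_0)<-12/r_0^2$. Then $\zeta$ stays below a negative constant on $[r_0,\infty)$. Eventually $(1/\zeta)'\ge1/(8r)$, which is incompatible with $\zeta<0$. ∎

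**Remark 3.** For $t=5$, we do not know whether the bound can be met for the direct effects alone. Theorem 2 covers this case, as it does every $t$.

## 4. Examples

Throughout, $\Sigma=I_p$. A Williams (1949) square is a Latin square in which every ordered pair of distinct treatments is adjacent exactly once. It is pseudo symmetric, with $\pi=0$.

*Case of $(p,t)=(3,3)$.* Here $x^*=1/2$ and $y^*=29/18$. For $\Lambda=[-1,1]$, Kushner's proportions $\pi=1/6$ are minimax, with risk $72/(29n)$. If $0\in\Lambda$ and $\sup\Lambda\le0.394$, then (7) holds and $\pi=0$ is minimax. This recovers a threshold that Zheng (2013) found numerically for the A-criterion.

*Case of $(p,t)=(4,4)$.* Take $n=4$ and $\Lambda=(-\infty,0]$. Condition (7) holds, so a Williams square analyzed by (6) has maximum risk exactly $31/40$. None of the $4^{16}$ designs does better with any estimator. The traditional analysis of the same square has risk $33/40$.

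*Case of $(p,t)=(6,6)$.* Take a Williams square, so that $n=6$. The estimator (14) multiplies the least squares fit by $(1-5/\ell_1)_+$. The table gives its guaranteed risk, valid for every $\tau$.

| $\lambda$ | $-1$ | $-0.5$ | $0$ | $0.5$ | $1$ |
|---|---|---|---|---|---|
| Risk of (14), at most | 0.485 | 0.660 | 0.840 | 0.817 | 0.626 |
| Risk of the traditional analysis | 0.863 | 0.863 | 0.863 | 0.863 | 0.863 |

The theorem of Bailey and Kunert (2006) applies for $-1\le\lambda\le0.198$. By Theorems 1 and 4, this one design and this one estimator are minimax on every nondegenerate subinterval of that range simultaneously.
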